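\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{A short proof of diffusive relaxation for a \\
reaction-diffusion system on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the reaction-diffusion system associated with the reaction
$\cA \rightleftharpoons 2\cB$ on the real line, with arbitrary positive
diffusivities. Gallay and Slijep\v{c}evi\'c proved by localized energy
estimates that its bounded nonnegative solutions approach the set of
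homogeneous equilibria at an explicit rate. We give a short proof of their
theorem which uses the maximum principle and no energy estimate. The main step
is an inequality of Li--Yau type, which bounds the time derivatives of both
concentrations from below by $-C/t$. In a separate section, we show by the
same method that the distance to chemical equilibrium decays like $1/t$, as
these authors conjectured.
\end{abstract}

\section{Introduction}\label{sec1}

When diffusing species take part in a reversible chemical reaction, one expects
the mixture to become homogeneous and the reaction to come to a balance. In a
bounded domain this can be proved with the total entropy as a Lyapunov
function, see for instance \cite{DF}. On the whole line a bounded solution has
in general infinite mass and infinite entropy, and other tools are needed. We
are concerned here with the reaction $\cA \rightleftharpoons 2\cB$, for which
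the concentrations $u,v$ of the two species obey
\begin{equation}\label{RD}
  u_t \,=\, a u_{xx} + k(v^2-u)\,, \qquad
  v_t \,=\, b v_{xx} + 2k(u-v^2)\,, \qquad x \in \R\,,\quad t > 0\,,
\end{equation}
with $a,b,k > 0$. The nonnegative constant solutions form the curve
$\cE = \{(\bar v^2,\bar v)\,;\,\bar v \ge 0\}$. Throughout the paper,
$\|\cdot\|$ is the norm of $L^\infty(\R)$ and $u_0,v_0 \in L^\infty(\R)$ are
the initial data.

The main result of Gallay and Slijep\v{c}evi\'c \cite[Proposition~1.2]{GS} is
that all bounded nonnegative solutions of \eqref{RD} satisfy
\begin{equation}\label{GSest}
  \|u_x(t)\| + \|v_x(t)\| \,\le\, \frac{C\log(2+t)}{t^{1/2}}\,, \qquad
  \|u(t) - v(t)^2\| \,\le\, \frac{C}{(1+t)^{1/2}}\,, \qquad t > 0\,.
\end{equation}
Mielke and Schindler \cite{MS} later proved convergence to a self-similar
profile, for data that have finite relative entropy and sufficiently close
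positive limits at $\pm\infty$. Our purpose is to give an elementary proof of
\eqref{GSest}. The logarithm does not arise in the argument, so that we obtain
the following statement.

\begin{prop}\label{main}
Let $(u,v)$ be a bounded nonnegative solution of \eqref{RD}. There is a
constant $C$, depending only on $a,b,k,\|u_0\|,\|v_0\|$, such that
\begin{equation}\label{mainest}
  \|u_x(t)\| + \|v_x(t)\| \,\le\, \frac{C}{t^{1/2}}\,, \qquad
  \|u(t) - v(t)^2\| \,\le\, \frac{C}{(1+t)^{1/2}}\,, \qquad t > 0\,.
\end{equation}
\end{prop}

Locally uniform convergence to $\cE$ follows by the mean value theorem.

\begin{cor}\label{cor}
For all $x_0 \in \R$ and $L,t > 0$, the equilibrium $(\bar v^2,\bar v) \in \cE$
with $\bar v = v(x_0,t)$ satisfies
\[
  \sup_{|x-x_0|\le L}\Bigl(|u(x,t) - \bar v^2| + |v(x,t) - \bar v|\Bigr)
  \,\le\, C(1+L)\,t^{-1/2}\,.
\]
\end{cor}

When $a = b$, it is shown in \cite[Proposition~1.1]{GS} that the gradients
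decay like $t^{-1/2}$ and that $u - v^2$ decays like $t^{-1}$. The same rates
are conjectured there for $a \neq b$. One more application of our comparison
argument confirms this.

\begin{prop}\label{sharp}
With a constant depending on the same quantities as in
Proposition~\ref{main}, one has $\|u(t) - v(t)^2\| \le C(1+t)^{-1}$ for all
$t > 0$.
\end{prop}

The proof of \eqref{GSest} in \cite{GS} rests on two local energy balances,
the energy of the second being controlled by the dissipation of the first. Both
have to be modified if $v$ is not bounded away from zero. They are integrated
against time-dependent weights and combined with a weighted $L^1$ estimate for
the linearized system, and the resulting uniformly local bounds are then
converted into uniform ones. We replace all these steps by the pointwise
inequalities
\begin{equation}\label{LYintro}
  \frac{b}{4}\,\frac{u_x^2}{u} - u_t \,\le\, \frac{C}{t}\,, \qquad
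  \frac{b}{2}\,\frac{v_x^2}{v} - v_t \,\le\, \frac{C}{t}\,,
  \qquad t \ge 4/k\,,
\end{equation}
which come from a comparison with an explicit barrier. As
$(2au+bv)_{xx} = 2u_t + v_t$, they imply that the second derivative of the
bounded function $2au+bv$ is at least $-C/t$. Its slope is therefore
$O(t^{-1/2})$, and \eqref{mainest} follows in a few lines.

The model for \eqref{LYintro} is the inequality of Li and Yau \cite{LY} for the
heat equation. One-sided bounds on the time derivative are also a classical
tool for nonlinear diffusion equations, see Aronson and B\'enilan \cite{AB} and
Crandall and Pierre \cite{CP}. Li--Yau estimates were obtained for a class of
linear cooperative systems by Kr\"ass and Zacher \cite{KZ}, and we refer to
\cite{CFT} for a recent scalar example with a nonlinear reaction. From
\cite{GS} we borrow the observation that the linearization of \eqref{RD} is
cooperative, and the use of damped heat equations to estimate the gradients and
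the quantity $u - v^2$. What appears to be new is the pair of quantities in
\eqref{LYintro} and the barrier that controls them.

Section~\ref{sec2} collects a few standard facts. We prove \eqref{LYintro} in
Section~\ref{sec3} and deduce Proposition~\ref{main} in Section~\ref{sec4}.
Section~\ref{sec5}, which is not needed for that result, contains the proof of
Proposition~\ref{sharp}. Some comments on the scope of the method are made in
Section~\ref{sec6}.

\section{Preliminary results}\label{sec2}

After rescaling $x$ and $t$ we may suppose that $b = k = 1$. Writing
$D_d = \partial_t - d\,\partial_x^2$, we have
\begin{equation}\label{RD2}
  D_a u \,=\, -\rho\,, \qquad D_1 v \,=\, 2\rho\,, \qquad\hbox{where}\quad
  \rho \,=\, u - v^2\,.
\end{equation}
Solutions are understood in the mild sense: with $S(t) = \exp(t\partial_x^2)$,
\begin{equation}\label{Duhamel}
  u(t) \,=\, S(a(t-t_0))u(t_0) - \int_{t_0}^t S(a(t-\tau))\rho(\tau)\dd\tau\,,
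  \qquad 0 \le t_0 < t\,,
\end{equation}
and similarly for $v$. They are smooth for $t > 0$. We fix a bounded
nonnegative solution other than $(0,0)$. Then $u,v > 0$ for $t > 0$. Indeed, if
one component vanished at some point, it would vanish at all earlier times by
the strong maximum principle \cite{PW}, and so would the other by \eqref{RD2}.
We set
\[
  R \,=\, 1 + \|u_0\| + \|v_0\|\,, \qquad Q \,=\, \R \times [4,\infty)\,,
  \qquad Q_T \,=\, \R \times [4,T]\,,
\]
and we denote by $C$ various constants that depend only on $a$ and $R$.

We use the maximum principle in the following well-known form (compare
\cite[Proposition~6.1]{PS}). The scalar case corresponds to $f_2 = 0$.

\begin{lem}\label{lem:MP}
Let $d_1,d_2 > 0$ and $K \ge 0$. Let $f_1,f_2$ be smooth bounded functions on
$\R \times [t_0,T]$ which are nonpositive at $t = t_0$. If, for $i = 1,2$, one
has $D_{d_i} f_i \le K\max(f_1,f_2)$ wherever $f_i > 0$, then $f_1,f_2 \le 0$.
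\end{lem}

\begin{proof}
Let $h = \delta e^{\lambda t}\cosh x$, where $\delta > 0$ and
$\lambda > K + \max(d_1,d_2)$. If $\max(f_1,f_2) < h$ does not hold everywhere,
there is a first time at which $f_i = \max(f_1,f_2) = h$ for some $i$ and some
$x$. At that point $D_{d_i}f_i \ge D_{d_i}h = (\lambda-d_i)h > Kh$, a
contradiction. Now let $\delta \to 0$.
\end{proof}

We also need Landau's inequality: for $f \in C^2(\R)$ and $K > 0$,
\begin{equation}\label{Landau}
  f \ge 0 \ \hbox{ and } \ f'' \le K \quad\Longrightarrow\quad
  (f')^2 \,\le\, 2Kf\,.
\end{equation}
It holds because $0 \le f(x+y) \le f(x) + yf'(x) + Ky^2/2$ for all $y \in \R$.

\begin{lem}\label{lem:basic}
We have $u \le R^2$ and $v \le R$, hence $|\rho| \le R^2$. Moreover
\begin{align}
  \|u_x(t)\| + \|v_x(t)\| \,&\le\, C(1+t^{-1/2})\,, && t > 0\,,\label{sm1}\\
  \|u_{xx}(t)\| + \|v_{xx}(t)\| \,&\le\, C\sup_{t-1\le\tau\le t}
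  \bigl(\|u_x(\tau)\| + \|v_x(\tau)\|\bigr)\,, && t \ge 2\,,\label{sm2}
\end{align}
and the functions $|u_t|$, $|v_t|$, $u_x^2/u$, $v_x^2/v$ are bounded by $C$
on $Q$.
\end{lem}

\begin{proof}
By \eqref{Duhamel}, the functions $f_1 = u - R^2$ and $f_2 = v - R$ are
nonpositive for small $t > 0$. Since $\rho = f_1 - (v+R)f_2$, they remain so by
\eqref{RD2} and Lemma~\ref{lem:MP}. Recall that
$\|\partial_xS(t)f\| \le t^{-1/2}\|f\|$. Differentiating \eqref{Duhamel} with
$t_0 = \max(0,t-1)$ thus gives \eqref{sm1}. If we let a second derivative fall
on $u(t_0)$, $v(t_0)$ and $\rho$, and use $\rho_x = u_x - 2vv_x$, we get
\eqref{sm2}. The last assertion then follows from \eqref{RD2} and
\eqref{Landau}.
\end{proof}

\section{A pair of Li--Yau inequalities}\label{sec3}

Both $(u_x,v_x)$ and $(u_t,v_t)$ solve the linearized system
\begin{equation}\label{lin}
  D_a U \,=\, 2vV - U\,, \qquad D_1 V \,=\, 2U - 4vV\,.
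\end{equation}
We shall work with subsolutions of \eqref{lin} up to a remainder $H$, that is,
with pairs $(F,G)$ such that
\begin{equation}\label{sub}
  D_a F \,\le\, 2vG - F\,, \qquad D_1 G \,\le\, 2F - 4vG - H\,.
\end{equation}
They are produced by the following identity, valid for smooth functions $f$ and
$h > 0$:
\begin{equation}\label{quot}
  D_d\Bigl(\frac{f^2}{h}\Bigr) \,=\, 2\xi\,D_df - \xi^2D_dh - 2d\,h\,\xi_x^2\,,
  \qquad\hbox{where}\quad \xi \,=\, \frac{f}{h}\,.
\end{equation}

\begin{lem}\label{lem:sub}
Let $I = u_x^2/u$ and $J = v_x^2/v$. Then \eqref{sub} holds with
\begin{equation}\label{FGH}
  F \,=\, \frac{I}{4} - u_t\,, \qquad G \,=\, \frac{J}{2} - v_t\,, \qquad
  H \,=\, \frac{(J - v_{xx})^2 - \rho J}{v}\,.
\end{equation}
\end{lem}

\begin{proof}
Set $\xi = u_x/u$ and $\eta = v_x/v$. By \eqref{quot},
\[
  D_aI \,\le\, 2\xi(2vv_x - u_x) - \xi^2(v^2-u)
  \,=\, 4v_x^2 - I - (\xi v - 2v_x)^2 \,\le\, 4vJ - I\,.
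\]
Next, since $4\eta u_x \le I + 4u\eta^2 = I + 4v_x^2 + 4\rho\eta^2$ and
$v\eta_x = v_{xx} - J$,
\[
  D_1J \,=\, 4\eta u_x - 8v_x^2 - 2\rho\eta^2 - 2v\eta_x^2
  \,\le\, I - 4v_x^2 + 2\rho\eta^2 - 2v\eta_x^2 \,=\, I - 4vJ - 2H\,.
\]
Thus $(I/4,J/2)$ satisfies \eqref{sub}, and this remains true if we subtract
the solution $(u_t,v_t)$ of \eqref{lin}.
\end{proof}

The reaction terms in \eqref{lin} vanish on the vector $(2v,1)$, which equals
$(2\sqrt u,1)$ at chemical equilibrium. This suggests a barrier close to a
multiple of $(2\sqrt u,1)/t$. We define
\[
  s \,=\, \sqrt{u} \,\le\, R\,, \qquad \psi \,=\, \frac{s}{t} + \frac{2R}{t^2}\,.
\]
The square root is concave, so
$(D_a+1)s \ge s + (D_au)/(2s) = (s^2+v^2)/(2s) \ge v$. Consequently
\begin{equation}\label{psi}
  (D_a+1)\psi \,\ge\, \frac{v}{t} + \frac{2R-s}{t^2} - \frac{4R}{t^3}
  \,\ge\, \frac{v}{t} \qquad\hbox{on } Q\,.
\end{equation}

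\begin{lem}\label{lem:barrier}
Let $N > 0$, and let $F,G$ be any smooth bounded functions that satisfy
\eqref{sub} on $Q_T$, with $F,G \le N/4$ at $t = 4$. Suppose that
\begin{equation}\label{cond}
  H - 4(s-v)\frac{N}{t} \,\ge\, \frac{9RN}{t^2} \qquad\hbox{wherever}\quad
  G > \frac{N}{t}\,.
\end{equation}
Then $F \le 2N\psi$ and $G \le N/t$ on $Q_T$.
\end{lem}

\begin{proof}
The functions $f_1 = F - 2N\psi$ and $f_2 = G - N/t$ are nonpositive at
$t = 4$, because $R \ge 1$. By \eqref{sub} and \eqref{psi},
\[
  D_af_1 \,\le\, 2vf_2 - f_1\,, \qquad
  D_1f_2 \,\le\, 2f_1 - 4vf_2 - H + 4(s-v)\frac{N}{t} + \frac{(8R+1)N}{t^2}\,.
\]
In view of \eqref{cond}, Lemma~\ref{lem:MP} applies with $K = 2R$.
\end{proof}

\begin{prop}\label{prop:LY}
There is a constant $N_0$, depending only on $a$ and $R$, such that
\begin{equation}\label{LY}
  \frac{u_x^2}{4u} - u_t \,\le\, \frac{3RN_0}{t}\,, \qquad
  \frac{v_x^2}{2v} - v_t \,\le\, \frac{N_0}{t} \qquad\hbox{on } Q\,.
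\end{equation}
\end{prop}

\begin{proof}
Take $F,G,H$ as in \eqref{FGH}. By Lemma~\ref{lem:basic} we can choose
$N_0 \ge 27R^2$ so that $|F|,|G| \le N_0/4$ on $Q$. Consider a point where
$G > \phi := N_0/t$, and let $m = J/2 - v_{xx} = G + 2\rho$. There we have
$2\rho \le m - \phi \le m$, hence
\[
  vH \,\ge\, \Bigl(m + \frac{J}{2}\Bigr)^2 - \frac{mJ}{2}
  \,=\, \frac34\,m^2 + \frac14\,(m+J)^2 \,\ge\, \frac34\,m^2\,.
\]
In particular $H \ge 0$. Since $(s+v)(s-v) = \rho$, it follows that
\[
  (s+v)\bigl(H - 4(s-v)\phi\bigr) \,\ge\, \frac34\,m^2 - 2(m-\phi)\phi
  \,=\, \frac34\Bigl(m - \frac43\,\phi\Bigr)^2 + \frac23\,\phi^2\,.
\]
As $s+v \le 2R$, we find $H - 4(s-v)\phi \ge \phi^2/(3R) \ge 9RN_0/t^2$, which
is \eqref{cond} with $N = N_0$. Lemma~\ref{lem:barrier} now gives \eqref{LY},
because $T$ is arbitrary and $2\psi \le 3R/t$ on $Q$.
\end{proof}

\section{From one-sided to uniform estimates}\label{sec4}

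Let $f$ be a smooth function with $|f| \le C$ on $Q$, let
$\mu = \mu(x,t) \ge 1$, and let $0 \le \gamma \le 1$. Then
\begin{equation}\label{damp}
  |(D_a+\mu)f| \,\le\, Ct^{-\gamma} \ \hbox{ on } Q \quad\Longrightarrow\quad
  |f| \,\le\, C't^{-\gamma} \ \hbox{ on } Q\,.
\end{equation}
Indeed $(D_a+\mu)t^{-\gamma} \ge \frac34t^{-\gamma}$ on $Q$, so that
Lemma~\ref{lem:MP} applies to $\pm f - C't^{-\gamma}$ with $C' = 4C$.

\begin{proof}[Proof of Proposition~\ref{main}]
For $t \le 4$, both estimates are contained in Lemma~\ref{lem:basic}, so we
work on $Q$. The function $z = 2au+v$ takes its values in $[0,Z]$, where
$Z = 2aR^2+R$. By \eqref{RD2} and \eqref{LY},
\[
  z_{xx} \,=\, 2u_t + v_t \,\ge\, -C/t\,.
\]
Applying \eqref{Landau} to $Z - z$, we obtain $|z_x| \le Ct^{-1/2}$. Since
$v_x = z_x - 2au_x$, the first equation in \eqref{lin} can be written as
\[
  (D_a + 1 + 4av)\,u_x \,=\, 2vz_x\,.
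\]
Hence $|u_x| \le Ct^{-1/2}$ by \eqref{damp}, and therefore
$|v_x| \le Ct^{-1/2}$. This is the first estimate in \eqref{mainest}.

By \eqref{sm2} we also have $|v_{xx}| \le Ct^{-1/2}$. Moreover, \eqref{RD2}
gives $D_a(v^2) = 2v\bigl((1-a)v_{xx} + 2\rho\bigr) - 2av_x^2$, so that
\begin{equation}\label{rho1}
  (D_a + 1 + 4v)\,\rho \,=\, 2(a-1)vv_{xx} + 2av_x^2\,.
\end{equation}
The right-hand side is bounded in absolute value by $Ct^{-1/2}$, and
\eqref{damp} yields $|\rho| \le Ct^{-1/2}$.
\end{proof}

\section{Faster decay to chemical equilibrium}\label{sec5}

We now prove Proposition~\ref{sharp}. Substituting $v_{xx} = v_t - 2\rho$ in
\eqref{rho1}, as in \cite[Section~4.2]{GS}, we get
\begin{equation}\label{rho2}
  \cL\rho \,=\, 2(a-1)vv_t + 2av_x^2\,, \qquad\hbox{where}\quad
  \cL \,=\, D_a + 1 + 4av\,.
\end{equation}
We know that $v_x^2 \le C/t$ and $v_t \ge -N_0/t$ on $Q$. By \eqref{damp} with
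$\gamma = 1$, and since $|\rho| \le R^2$ for all times, it only remains to
bound $v_t$ from above.

\begin{lem}\label{lem:upper}
One has $v_t \le C/t$ on $Q$.
\end{lem}

\begin{proof}
We introduce the constants
\[
  c \,=\, 10a+2\,, \qquad \theta \,=\, \frac{a}{a+1}\,, \qquad
  \kappa \,=\, \frac{1-\theta}{3}\,, \qquad A \,=\, \frac{4c+1}{\kappa^2}\,.
\]
Fix $T > 4$ and let $M = \sup_{Q_T} tv_t$, which is finite by
Lemma~\ref{lem:basic}. We assume that $M$ is large and derive a contradiction.
Here ``large'' always refers to a threshold that depends on $a$ and $R$, but
not on $T$. All inequalities below are stated on $Q_T$.

\medskip\noindent{\bf Step 1: upper bounds on $\rho$.}
For $M \ge N_0$, \eqref{LY} gives $|v_t| \le M/t$ and $v_x^2 \le 4Mv/t$. By
\eqref{rho2} and \eqref{psi} we thus have
\[
  \cL\rho \,\le\, \frac{cMv}{t} \,\le\, \cL(cM\psi)\,.
\]
On the other hand, the term $2(a-1)vv_t$ is at most $2a\theta Mv/t$ if
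$a \ge 1$, because $a-1 \le a\theta$, and it is at most $2RN_0/t$ if $a < 1$.
Since $v_x^2 \le C/t$, we obtain for large $M$
\[
  \cL\rho \,\le\, \frac{2a\theta Mv + C}{t} \,\le\,
  \Bigl(\frac34 + 4av\Bigr)\frac{\theta M}{2t} \,\le\,
  \cL\Bigl(\frac{\theta M}{2t}\Bigr)\,.
\]
If $M$ is large, both $cM\psi$ and $\theta M/(2t)$ exceed $R^2$ at $t = 4$.
Lemma~\ref{lem:MP} then shows that $\rho \le cM\psi$, and gives the first of
the two bounds
\begin{equation}\label{step1}
  2\rho \,\le\, \frac{\theta M}{t}\,, \qquad s - v \,\le\, \frac{2cM}{t}\,.
\end{equation}
For $M \ge R$, the second one is clear where $s \le v$ or $s \le 2R/t$.
Elsewhere it follows from $s(s-v) \le \rho \le cM\psi \le 2cMs/t$.

\medskip\noindent{\bf Step 2: a second subsolution.}
As in Bernstein's classical method, we add to the time derivatives a large
multiple of the squared gradients. Let $\xi = u_x/s$. Using \eqref{quot} and
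$D_as \ge v - s$, we find
\begin{align*}
  D_a(u_x^2/s) \,&\le\, 2\xi(2vv_x - u_x) - \xi^2(v-s)
  \,\le\, 4vv_x^2 - u_x^2/s\,,\\
  D_1(v_x^2) \,&=\, 4u_xv_x - 8vv_x^2 - 2v_{xx}^2
  \,\le\, u_x^2/s + (4s-8v)v_x^2 - 2v_{xx}^2\,.
\end{align*}
Therefore \eqref{sub} holds with
\[
  F \,=\, u_t + \frac{Au_x^2}{2s}\,, \qquad G \,=\, v_t + Av_x^2\,, \qquad
  H \,=\, 2Av_{xx}^2 - 4A(s-v)v_x^2\,,
\]
and $|F|,|G| \le C$ by Lemma~\ref{lem:basic}.

\medskip\noindent{\bf Step 3: comparison.}
Let $N = (1-\kappa)M$. For large $M$ we have $F,G \le N/4$ and
$Av_x^2 \le \kappa M/t$. Wherever $G > N/t$, the first bound in \eqref{step1}
implies
\[
  v_{xx} \,=\, G - Av_x^2 - 2\rho \,\ge\, (1 - 2\kappa - \theta)\frac{M}{t}
  \,=\, \frac{\kappa M}{t}\,,
\]
and the second one then gives
\[
  H - 4(s-v)\frac{N}{t} \,=\, 2Av_{xx}^2 - 4(s-v)\Bigl(Av_x^2 + \frac{N}{t}\Bigr)
  \,\ge\, (2A\kappa^2 - 8c)\frac{M^2}{t^2} \,=\, \frac{2M^2}{t^2}\,.
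\]
So \eqref{cond} holds if $M \ge 5R$. Lemma~\ref{lem:barrier} yields
$tv_t \le tG \le (1-\kappa)M$ on $Q_T$, which contradicts the definition of
$M$. Hence $M \le C$ for every $T$.
\end{proof}

\section{Conclusion and perspectives}\label{sec6}

The decay rates found in \cite{GS} for equal diffusivities hold for all
$a,b > 0$. The ratio $a/b$ plays no role in the algebra of Section~\ref{sec3},
because the coefficient $a$ only multiplies terms of favorable sign, which are
discarded. No lower bound on $v$ is needed either, since the singular remainder
$H$ is nonnegative at the points where it is used.

The method has two evident limitations. It uses that the space is
one-dimensional, in the proof of Proposition~\ref{prop:LY} and again when the
lower bound on $z_{xx}$ is turned into a bound on $z_x$. It also requires a
cooperative system, which excludes the reaction
$\cA_1 \rightleftharpoons \cA_2 + \cA_3$ discussed in \cite[Section~6]{GS}. We
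do not know whether an analogue of \eqref{LY} holds for that reaction.

\end{document}
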